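\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\s{{\sf S}}
\def\zero{{\bf 0}}
\def\NF{{\rm NF}}
\def\Stab{{\sf Stab}}
\def\Sat{{\sf Sat}}
\def\Val{{\sf Val}}
\def\dec{{\sf dec}}
\def\Remark{\smallskip\noindent{\em Remark}. }

\begin{document}

\title{Term models and definable models of NF Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
NF is Quine's set theory New Foundations. A term model is a model in which
every set is the value of a closed stratified comprehension term. We settle
the question whether NF has a term model: it does not. There is a closed term
$B$ such that NF proves $B\neq\emptyset$ and, for each closed term $t$, proves
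$t\notin B$. In fact no model of NF, or of type theory with integer types,
consists only of symmetric sets.

This result is sharp. Every consistent stratified extension of NF has a model
generated by a single set. It also has a model in which every set is definable
without parameters, once unstratified definitions are allowed. In particular NF
has rigid models. There is such a model in which the Church counting axiom holds
and a formula defines a bijection between the Church numbers and the universe.

Finally, we refine the construction to obtain a recursively axiomatizable
extension of NF, in the same language, that is bi-interpretable with ZFC.
A further extension is synonymous with ZF $+$ $V={\rm HOD}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The axioms of Quine's NF are extensionality and stratified comprehension. Each
instance of comprehension supplies a name $\{x:\phi\}$ for the set it produces.
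The universe, the set of finite Frege cardinals, and the set $\N$ of Church numbers
are all named by closed terms of this kind. Could the sets with such names be all
the sets there are? A model in which they are is called a {\em term model}.

The question goes back at least to Forster's work on term models for weak set
theories with a universal set \cite{forster1987}; see also \cite{forster}. It
has a companion. The value of a closed term is {\em symmetric}: for some $k$, it
is unchanged when we apply a permutation of the universe $k$ levels down. One can
therefore ask whether NF, or the theory TZT of types indexed by the integers,
has a model in which every set is symmetric. Symmetry has also been proposed as a
motivation for NF \cite{holmes2008}.

Beeson \cite{beeson} developed the theory of the Church numbers in NF, chiefly
with intuitionistic logic. He showed that classical NF proves Church successor
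to be one-to-one, and that the Church counting axiom $j\s\zero=j$ is equivalent
to Rosser's counting axiom. He also expressed the wish to see models of NF, in
particular models where the counting axiom fails. Holmes and Wilshaw
\cite{hw} have proved that NF has models, so we can now ask what those models can
look like. Their passage from type theory to NF uses terms built with a Hilbert
$\epsilon$-symbol, which is not allowed in comprehension. It leaves open whether
the terms of NF itself would do. In this paper the logic is classical throughout.

We first prove that they will not do (Theorem~\ref{thm:noterm}). Consider
structures on the universe, and measure each one by the Hartogs number of its
automorphism group. Some structure has the least measure. A symmetric structure
cannot have it, because a structure that records enough levels of the membership
relation has a smaller one. Hartogs numbers are used in a related way in Forster's
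proof that Specker trees are well-founded \cite{forster}.

Next we show that a single extra constant removes the obstruction
(Theorem~\ref{thm:one}). The constant denotes a finite list, of nonstandard
length, which holds witnesses for formulas that mention the same list at lower
types. A permutation construction then makes the generator definable by an
unstratified formula. Thus every consistent stratified extension of NF has a
pointwise definable model (Theorem~\ref{thm:pointwise}). Such a model is rigid.
Bowler and Forster \cite{bf} proved that NF is consistent with the existence of a
nontrivial $\in$-automorphism, so that statement is independent of NF.

Although NF refutes the axiom of choice \cite{specker1953}, these models carry a
definable well-ordering of the universe, of order type $\omega$. With more work
we get an $\omega$-model of the same kind (Theorem~\ref{thm:omega}). There the
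Church counting axiom holds, and a formula matches the Church numbers one-to-one
with all sets.

In the last part of the paper we use a proper class of generators. Forster and
Holmes \cite{fh} examine whether the Quine systems are really alternatives to ZF
or only reformulations of it. We prove that an extension of NF is
bi-interpretable with ZFC (Theorem~\ref{thm:biint}). Under $V={\rm HOD}$ one
can even define a new membership relation on the ordinary universe of sets which
satisfies NF, and from which the old membership relation can be defined back
(Theorem~\ref{thm:syn}). So the axioms of NF do not prevent a theory from being
synonymous with an extension of ZF. These extensions have unstratified axioms; we
make no such claim for NF itself.

The constructions draw on Specker's treatment of typical ambiguity
\cite{specker1962}, on permutation models \cite{scott,henson}, on the method of
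Morley \cite{morley} and Jensen \cite{jensen} for obtaining $\omega$-models, and
on Gaifman's minimal types \cite{gaifman}. Other debts are noted where they arise.
From \cite{hw} we need only the consistency of NF, except in
Section~\ref{sec:omega}, where we state what more is used.

\section{Types, terms, and Church numbers}

Our metatheory is ZFC. The theory TZT has variables of every integer type. The
formula $x=y$ is well formed when the types agree, and $x\in y$ when the type of
$y$ is one more than that of $x$. The axioms are extensionality and
comprehension. Stratified formulas are the results of erasing the types from
typed formulas. If $M$ is a structure for $\in$, we evaluate a typed formula in
$M$ by letting every type range over $M$. Then $M$ satisfies NF if and only if it
satisfies TZT in this sense.

We write $\iota u$ for $\{u\}$. Ordered pairs are Kuratowski pairs, so a function
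lies three types above its arguments and values. Closed comprehension terms may be
nested, and each occurrence of a closed term may be given any type. Each closed
term is defined by a stratified formula without parameters; see
\cite[\S2]{beeson2} for the elimination of terms.

\begin{definition}
A model $N$ of NF is {\bf generated by} $A\subseteq N$ if each element of $N$ is
the unique solution $u$ of some $\phi(u,a_1,\dots,a_r)$, where
$\phi(u,v_1,\dots,v_r)$ is stratified and $a_1,\dots,a_r\in A$. The same element
of $A$ may be substituted for variables of different types.
\end{definition}

The solution in question is the value of the term
$\{z:\exists u\,(\phi\land z\in u)\}$. So a term model is a model generated by
the empty collection. A model is {\em pointwise definable} if each element is
the unique solution of some formula without parameters, stratified or not.

The set $\N$ of Church numbers, Church zero $\zero$, and Church successor $\s$
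are given by closed terms, and $\N$ is the least set containing $\zero$ and closed
under $\s$. By \cite[\S\S2, 3, 20]{beeson}, NF proves that $(\N,\zero,\s)$
satisfies Peano's axioms, with induction for sets. Hence the usual arithmetic is
available, with all number variables of one type.

For $m\in\omega$ let $\overline m$ be the $m$-th Church number of the model under
discussion. These are its {\em standard} numbers. They form an initial segment
of $\N$, on which the usual formulas for primitive recursive relations have their
true meanings. An {\em $\omega$-model} is one in which all Church numbers are
standard. The equation $\s jfx=f(jfx)$ of \cite[\S3]{beeson} gives
$\overline m\s\zero=\overline m$ for each $m$. So the {\em Church counting axiom},
$\forall j\in\N\,(j\s\zero=j)$, holds in every $\omega$-model.

The singletons of Church numbers also form a Peano system. By Dedekind's theorem
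there is a unique isomorphism from it onto $\N$, which we write
$\{m\}\mapsto\T m$. Thus $\T$ is a definable order automorphism of $\N$ fixing the
standard numbers. The formula $n=\T m$ is stratified, with $n$ one type above $m$.

A {\em list} is a function whose domain is $\{m\in\N:m<\ell\}$ for some
$\ell\in\N$. Its values are its {\em entries}. Any finite sequence of elements
of a model is represented by a list in that model.

\section{Comparing sets by their well-orderable subsets}

In this section and the next we work in TZT. All types, and all exponents of
$\iota$, are fixed integers of the metatheory. Let $V_n$ be the set of all objects
of type $n$. A map between sets of different types is represented, as usual, by
replacing the objects of lower type with their iterated singletons. By
comprehension, any map defined by a typed formula is represented in this way.

\begin{definition}
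$X\preceq Y$ means that every well-orderable subset of $X$ can be mapped
one-to-one into $Y$.
\end{definition}

This relation is transitive, and it holds whenever $X$ can be mapped one-to-one
into $Y$. The next two lemmas are the standard facts about Hartogs numbers.

\begin{lemma}\label{lem:hartogs}
It is not the case that $V_{n+4}\preceq V_n$.
\end{lemma}

\begin{proof}
A reflexive well-ordering of a subset of $V_n$ has type $n+3$, so its isomorphism
class has type $n+4$. Let $H\subseteq V_{n+4}$ be the set of these classes,
well-ordered by length. Each well-ordering is isomorphic to the part of $H$ below
its own class. A one-to-one map from $H$ into $V_n$ would therefore make $H$
isomorphic to a proper initial segment of itself, which is impossible.
\end{proof}

\begin{lemma}\label{lem:least}
Every nonempty family $\mathcal F$ of sets has a member $Y$ such that
$Y\preceq X$ for all $X\in\mathcal F$.
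\end{lemma}

\begin{proof}
Take $X_0\in\mathcal F$. If $X_0$ will not serve, it has a well-ordered subset $W$
that fails to inject into some member of $\mathcal F$. Let $W'$ be the shortest
initial segment of $W$, possibly $W$ itself, with that property. Choose
$Y\in\mathcal F$ into which $W'$ does not inject. By comparability of
well-orderings, any well-ordered subset of $Y$ is isomorphic to a proper initial
segment of $W'$. Hence it injects into every member of $\mathcal F$.
\end{proof}

\section{NF has no term model}

Let $G_n$ be the set of permutations of $V_n$. Note that $G_n\subseteq V_{n+3}$.
A permutation $\sigma\in G_n$ acts on every type $m\ge n$. We put
$\sigma\cdot x=\sigma(x)$ for $x$ of type $n$, and
$\sigma\cdot x=\{\sigma\cdot y:y\in x\}$ for $x$ of higher type. The resulting
element of $G_m$ is the {\em lift} of $\sigma$. Lifting is one-to-one, since
$\sigma\cdot\iota^i z=\iota^i\sigma(z)$. A permutation and its lift to type $m$
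act in the same way on all types $\ge m$.

\begin{definition}
An object $x$ of type at least $n$ is {\bf symmetric over type $n$} if
$\sigma\cdot x=x$ for all $\sigma\in G_n$. An element of a model is
{\bf symmetric} if it is symmetric over some type.
\end{definition}

Symmetry over type $n$ implies symmetry over every lower type.

\begin{lemma}\label{lem:sym}
Let $\phi(x)$ have no other free variables, and let all its types be at least $n$.
Then TZT proves that if $\phi$ has a unique solution, that solution is symmetric
over type $n$.
\end{lemma}

\begin{proof}
The action of $\sigma\in G_n$ permutes each type $\ge n$ and preserves membership
between these types. By induction on formulas,
$\phi(x)\leftrightarrow\phi(\sigma\cdot x)$.
\end{proof}

For $x$ of type $4$, define $\Stab(x)=\{\sigma\in G_0:\sigma\cdot x=x\}$.
Type $4$ is the type of a family of binary relations on $V_0$.

\begin{lemma}\label{lem:deep}
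For each $k\ge1$, TZT proves that there is an object $R_k$ of type $4$ with
$\Stab(R_k)\preceq G_{-k}$.
\end{lemma}

\Remark The point is that the type of $R_k$ does not depend on $k$.

\begin{proof}
For $0\le i<k$ define
$$E_i=\{\langle\iota^i x,\iota^i y\rangle: x,y\in V_{-i}\ \land\ x\subseteq y\}.$$
The components of these pairs have type $0$, so each $E_i$ has type $3$. Put
$R_k=\{E_0,\dots,E_{k-1}\}$. The field of $E_i$ is
$D_i=\{\iota^i x:x\in V_{-i}\}$. The sets $D_i$ decrease strictly as $i$ increases,
because $\iota^i\emptyset\in D_i-D_{i+1}$.

Let $\sigma\in\Stab(R_k)$. Then $\sigma$ permutes the $E_i$, and hence permutes
their fields. It preserves inclusion, and the fields form a finite chain.
Therefore $\sigma$ fixes each $D_i$, and so each $E_i$.

We show by induction on $i\le k$ that $\sigma$ is the lift of some
$\sigma_i\in G_{-i}$. Take $\sigma_0=\sigma$. Suppose $i<k$ and $\sigma_i$ has been
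found. Since $\sigma$ fixes $E_i$, the permutation $\sigma_i$ is an automorphism of
$(V_{-i},\subseteq)$. So it permutes the singletons, and
$\sigma_i(\{z\})=\{\sigma_{i+1}(z)\}$ defines $\sigma_{i+1}\in G_{-i-1}$. Then
$$z\in x\ \leftrightarrow\ \{z\}\subseteq x\ \leftrightarrow\
\sigma_i(\{z\})\subseteq\sigma_i(x)\ \leftrightarrow\ \sigma_{i+1}(z)\in\sigma_i(x).$$
Thus $\sigma_i$ is the lift of $\sigma_{i+1}$, which finishes the induction.

Now $\sigma\mapsto\sigma_k$ is a one-to-one map of $\Stab(R_k)$ into $G_{-k}$.
\end{proof}

\begin{definition}
With $x$ and $y$ of type $4$, let
$$B=\{x:\forall y\,(\Stab(x)\preceq\Stab(y))\}.$$
\end{definition}

Erasing the types makes $B$ a closed term of NF.

\begin{theorem}\label{thm:noterm}
TZT proves $B\ne\emptyset$. For each $k\ge0$, TZT proves that no member of $B$ is
symmetric over type $-k$. Consequently:

(i) Every model of TZT or of NF has an element that is not symmetric.

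(ii) NF proves $B\ne\emptyset$, and for each closed stratified comprehension term
$t$, NF proves $t\notin B$.

(iii) Neither NF nor TZT has a term model.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:least}, applied to the family of all the sets $\Stab(x)$, shows
that $B\ne\emptyset$. Suppose $x\in B$ is symmetric over type $-k$. Sending
$v\in V_{-k}$ to the permutation that exchanges $v$ and $\emptyset$ is a one-to-one
map into $G_{-k}$. Therefore
\begin{align*}
V_{-k}&\preceq G_{-k} &&\text{by that map}\\
&\preceq\Stab(x) &&\text{by lifting, since $x$ is symmetric over type $-k$}\\
&\preceq\Stab(R_{k+7}) &&\text{since $x\in B$}\\
&\preceq G_{-k-7} &&\text{by Lemma~\ref{lem:deep}}\\
&\preceq V_{-k-4} &&\text{since $G_{-k-7}\subseteq V_{-k-4}$.}
\end{align*}
This contradicts Lemma~\ref{lem:hartogs}. Part (i) follows at once.

For (ii), take a stratified formula defining $t$, and assign types so that its
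free variable has type $4$. All its types are at least $-k$ for some $k\ge 0$.
By Lemma~\ref{lem:sym} and what we have just proved, TZT proves that a unique
solution of this formula is not in $B$. Now erase the types. The same argument
without the erasure applies to the terms of TZT, and (iii) follows.
\end{proof}

\Remark In any model of NF, the sets $B$ and $\emptyset$ are distinct and symmetric,
and they have the same symmetric members. So the symmetric sets never satisfy
extensionality.

\section{From typed theories to models of NF}

All our models come from one lemma, a version of Specker's construction
\cite{specker1962}. Add typed constants to the language of TZT, together with a
permutation $c\mapsto c^+$ of the constants that raises types by one. For a formula
$\theta$, obtain $\theta^+$ by raising the type of each variable by one and
replacing each $c$ by $c^+$.

\begin{definition}
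Let $\Sigma$ be a maximal consistent set of sentences containing TZT.
A {\bf description} is a formula $\psi(u)$ such that $\exists!u\,\psi(u)$ is in
$\Sigma$. Its type is the type of $u$. We call $\Sigma$ {\bf admissible} if

(i) $\theta\in\Sigma$ if and only if $\theta^+\in\Sigma$, and

(ii) whenever $\exists u\,\phi(u)$ is in $\Sigma$, so is
$\forall u\,(\psi(u)\to\phi(u))$ for some description~$\psi$.
\end{definition}

\begin{lemma}\label{lem:model}
Let $\Sigma$ be admissible. There is a model $N$ of NF, with an interpretation of
the constants giving $c$ and $c^+$ the same value, in which the true typed
sentences are exactly those of $\Sigma$. Each element of $N$ is the solution of
a description of type $0$. In particular, the values of the constants generate $N$.
\end{lemma}

\begin{proof}
For descriptions $\psi_i$, let $\phi(\psi_1,\dots,\psi_r)$ abbreviate
$$\exists u_1\dots u_r\,(\psi_1(u_1)\land\dots\land\psi_r(u_r)\land\phi(u_1,\dots,u_r)).$$
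Let $N_n$ consist of the descriptions of type $n$, with $\psi$ and $\chi$ identified
when the sentence $\psi=\chi$ is in $\Sigma$. Read off membership from $\Sigma$ in
the same way, and interpret $c$ by the description $u=c$. By induction on $\phi$,
this typed structure satisfies $\phi$ at $\psi_1,\dots,\psi_r$ exactly when
$\phi(\psi_1,\dots,\psi_r)$ is in $\Sigma$. The step for $\exists$ is condition (ii).

By (i), the operation $\psi\mapsto\psi^+$ induces bijections $N_n\to N_{n+1}$ which
preserve membership and take the value of $c$ to that of $c^+$. Use them to
identify every $N_n$ with $N_0$. All the membership relations then become a single
relation on $N_0$. This is the required structure $N$. It satisfies NF because
$\Sigma$ contains TZT.
\end{proof}

\Remark The construction also works when the constants and $\Sigma$ are definable
proper classes. We replace each equivalence class by the set of its members of
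least rank. Then $N$ is a definable class. Its satisfaction relation for stratified
formulas is definable too, since it is read off from $\Sigma$.

\section{One generator suffices}

\begin{lemma}\label{lem:lists}
Let $M$ be a model of NF. There are lists $w(x)$ in $M$, for $x\in\omega$, with
$w(x)(\zero)=\overline x$ and the following property. Let $\phi(u,v_1,\dots,v_r)$
be stratified and let $d\in\omega$. For all sufficiently large $x$ and all
$x_1,\dots,x_r<x$, if $\phi(u,w(x_1),\dots,w(x_r))$ has a solution in $M$, then it
has a solution $u$ such that $\iota^d u$ is an entry of $w(x)$.
\end{lemma}

\begin{proof}
Enumerate the stratified formulas and define $w(x)$ by recursion. Substitute
parameters from $w(0),\dots,w(x-1)$ in the first $x$ formulas in all possible ways.
Whenever the result has a solution, choose one. Let $w(x)$ begin with
$\overline x$ and continue with all $\iota^d u$, where $u$ is a chosen solution and
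$d<x$. There are finitely many entries, so this list exists in $M$.
\end{proof}

For a formula $\phi(u)$, let $\phi[b,d](u)$ say:
\begin{quote}
$\phi(u)$, and $\iota^d u$ is the first entry of the list $b$ that has the form
$\iota^d u'$ with $\phi(u')$.
\end{quote}
If $u$ has type $t$, this is a typed formula, with the entries of $b$ and their
positions of type $t+d$, and $b$ of type $t+d+3$. By the least number principle, it
has a unique solution whenever $b$ has an entry of the indicated form.

For an ultrafilter $U$ we write $(Ux)\,R(x)$ for $\{x:R(x)\}\in U$. This quantifier
commutes with the propositional connectives, and it can be deleted when $x$ does
not occur in its scope.

\begin{theorem}\label{thm:one}
For every model $M$ of NF there is a model that is generated by one element and
satisfies the same stratified sentences as $M$.
\end{theorem}

\begin{proof}
For $n\in\Z$ take a constant $a_n$ of type $n+3$, and let $a_n^+=a_{n+1}$. Fix a
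nonprincipal ultrafilter $U$ on $\omega$. For $n_1<\dots<n_r$, put
$\theta(a_{n_1},\dots,a_{n_r})$ in $\Sigma$ when
$$(Ux_1)\cdots(Ux_r)\ \ M\models\theta(w(x_1),\dots,w(x_r)).$$
Displaying constants that do not occur in $\theta$ makes no difference.
Hence $\Sigma$ is maximal consistent, and it contains every typed sentence without
constants that is true in $M$. The condition for $\theta^+$ is the same as that for
$\theta$, since $M$ ignores the types.

Suppose $\exists u\,\phi(u)$ is in $\Sigma$, where $u$ has type $t$. Choose $n\ge t$
larger than the subscripts of all the constants in $\phi$, and let $\psi$ be
$\phi[a_n,n-t]$. The quantifier belonging to $a_n$ comes last. So
Lemma~\ref{lem:lists} shows that $\exists!u\,\psi$ is in $\Sigma$. Since $\psi$
implies $\phi$, we have proved that $\Sigma$ is admissible.

Apply Lemma~\ref{lem:model}. All the $a_n$ have the same value $a$, which generates
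the model.
\end{proof}

\Remark In this model the Church counting axiom fails at $j=a(\zero)$. The terms
$a_6(\zero)\,\s\,\zero$ and $a_0(\zero)$ both have type $0$, and $\Sigma$ says that the
first is larger. So $j\s\zero>j$. The unprovability of the axiom was already known,
by \cite{orey} and \cite[\S21]{beeson}.

\section{Making the generator definable}

Let $\pi$ be a permutation of the universe which is a set in a model $N$ of NF.
The permutation model $N^\pi$ has the same domain, and its membership relation is
$x\in\pi(y)$. We recall the basic fact about these models \cite{scott,henson}.

\begin{lemma}\label{lem:RB}
$N^\pi$ satisfies the same stratified sentences as $N$. If $N$ is an
$\omega$-model, so is $N^\pi$.
\end{lemma}

\begin{proof}
Let $h_0$ be the identity, and let $h_{n+1}(y)=\{h_n(x):x\in\pi(y)\}$. Each $h_n$
is a permutation in $N$, and $x\in\pi(y)$ if and only if $h_n(x)\in h_{n+1}(y)$.
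So the $h_n$ form an isomorphism between $N^\pi$ and $N$, regarded as structures
with nonnegative types. Both assertions follow.
\end{proof}

Call $y$ a {\em hook} if $y=\{y,z\}$ for some $z\ne y$. We shall remove all hooks,
and then put in a single hook to hold our parameter.

\begin{lemma}\label{lem:nohook}
There is a closed term $\rho$ such that, in any model $N$ of NF, $\rho$ is an
involution of the universe and $N^\rho$ has no hook.
\end{lemma}

\begin{proof}
Let $f(u)=\s(\s(\s u))$ for $u\in\N$, and $f(u)=u$ otherwise. For a two-element
set $p$ and $i=0,1,2$, put
$$g_i(p)=\{f(u):u\in p\}\cup\{\overline i\}.$$
Here $p$ and $g_i(p)$ have the same type, so $g_i$ is a set. The $g_i$ are
one-to-one, their values have three elements, and their ranges are disjoint.
A two-element set $p$ is disjoint from at least one of the three ranges. Let
$g(p)=g_i(p)$ for the least such $i$. This definition is stratified, since the
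ranges are closed terms. Then $g$ is one-to-one and $g(p)\notin p$.

Let $\rho$ exchange each $p$ with $g(p)$ and fix everything else. If $\rho(y)$ is
a two-element set $p$, then $y=g(p)$, so $y\notin\rho(y)$. Hence $N^\rho$ has no hook.
\end{proof}

\begin{lemma}\label{lem:name}
Let $(N,\in)$ be a model of NF and let $a\in N$. By forming a permutation model
twice, one obtains a model $N'=(N,\in')$ such that

(i) $\in'$ is definable in $N$ from $a$;

(ii) $\in$ and $a$ are definable in $N'$ without parameters;

(iii) if $a$ generates $N$, then $N'$ is generated by one element that is definable
in $N'$ without parameters.

\noindent The defining formulas do not depend on $N$ or $a$.
\end{lemma}

\begin{proof}
Let $N_1=N^\rho$, and use the subscript $1$ for notions computed in $N_1$. Thus
$$\langle x,y\rangle_1=\rho(\{\rho(\{x\}),\rho(\{x,y\})\}).$$
This expression is stratified, with $x$ and $y$ of the same type. So we may form
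in $N$ the set
$$r=\rho(\{\langle x,\rho(x)\rangle_1:x=x\}).$$
In $N_1$, this $r$ is the graph of the map $\rho$. Since $x\in y$ is equivalent to
$x\in_1\rho(y)$, the relation $\in$ is definable in $N_1$ from $r$.

In $N_1$ let $e$ be the empty set, let $p=\langle r,a\rangle_1$, and let
$b=\{e,p\}_1$. Note that $p\ne e$. Let $\pi$ be the transposition of $e$ and $b$,
and put $N'=N_1^\pi$. Part (i) is clear.

In $N'$ the members of $e$ are $e$ and $p$, and $b$ is empty. Every other element
has the same members as in $N_1$. By Lemma~\ref{lem:nohook}, $e$ is the only hook
of $N'$. So $e$, $p$ and $b$ are definable in $N'$, and therefore so is $\pi$. Now
$x\in_1y$ is equivalent to $x\in'\pi(y)$. So $N'$ defines $\in_1$, then the
components $r$ and $a$ of $p$, and finally $\in$. This proves (ii).

With $r,e,b$ as parameters, the definition of $x\in y$ just given is stratified,
with $y$ one type above $x$. We can substitute it into any stratified formula,
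using fresh variables for the parameters at each occurrence, and the result is
stratified. Hence if $a$ generates $N$, then $a,r,e,b$ generate $N'$. So does the
single element $\langle\langle a,r\rangle,\langle e,b\rangle\rangle$, formed in
$N'$. This proves (iii).
\end{proof}

\section{Counting the universe}

A single unstratified formula can evaluate all stratified formulas. By the
{\em code} of a stratified formula we mean a number coding both the formula and a
stratification. We assume the code exceeds the subscripts of the variables.

\begin{lemma}\label{lem:sat}
There is a formula $\Sat(e,p)$ with the following property. Let $N$ be a model of
NF, let $e\in\omega$ be the code of a stratified formula $\phi$, and let $p$ be a
list in $N$ with an entry $p(\overline i)$ for each free variable $v_i$ of $\phi$.
Then $N\models\Sat(\overline e,p)$ if and only if $\phi$ holds in $N$ at these
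entries.
\end{lemma}

\begin{proof}
Let the variables of $\phi$ be among $v_0,\dots,v_{m-1}$, with types $t_i$ between
$0$ and $h$. Put $d_i=h-t_i$. We represent a value $u$ of $v_i$ by $\iota^{d_i}u$.
For $d\le h$ define sets $D_d$ and $E_d$ by
\begin{align*}
D_0&=\{x:x=x\}, & D_{d+1}&=\{\{x\}:x\in D_d\},\\
E_0&=\{\langle\{x\},y\rangle:x\in y\}, &
E_{d+1}&=\{\langle\{x\},\{y\}\rangle:\langle x,y\rangle\in E_d\}.
\end{align*}
Let $A$ be the set of lists $s$ of length $m$ with $s(i)\in D_{d_i}$ for all $i<m$.
For the subformulas $\psi$ of $\phi$ define $A_\psi\subseteq A$ by
\begin{align*}
A_{v_i=v_j}&=\{s\in A:s(i)=s(j)\},\\
A_{v_i\in v_j}&=\{s\in A:\langle s(i),s(j)\rangle\in E_{d_j}\},\\
A_{\neg\psi}&=A-A_\psi,\qquad A_{\psi\land\chi}=A_\psi\cap A_\chi,\\
A_{\exists v_i\psi}&=\{s\in A:\text{some $s'\in A_\psi$ agrees with $s$ except possibly at $i$}\}.
\end{align*}
Each of these finitely many sets is defined from earlier ones by a stratified
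formula, so it exists in $N$. By induction, the list
$(\iota^{d_i}u_i)_{i<m}$ belongs to $A_\psi$ exactly when $\psi$ holds at
$u_0,\dots,u_{m-1}$.

Let $\Sat(e,p)$ say that there are a set $A$ and lists $(D_d)$, $(E_d)$, $(A_\psi)$
obeying these clauses for the formula coded by $e$, and that some $s\in A_\phi$
has $s(i)=\iota^{d_i}p(i)$ for each free variable $v_i$. The last equation is
expressed by the existence of a list of length $d_i+1$ leading from $p(i)$ to
$s(i)$, in which each entry after the first is the singleton of the one before.

This is a first-order formula. When $e$ is standard, all the lists involved have
standard length. So they exist, and the clauses determine their entries.
\end{proof}

Let $\Val(e,p,u)$ say that $u$ is the only set such that $\Sat(e,q)$ holds for the
list $q$ obtained by putting $u$ in front of $p$. For any $e$ and $p$, standard or
not, at most one $u$ satisfies it.

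\begin{lemma}\label{lem:count}
Suppose $N$ is a model of NF generated by $a$. Then the class of standard Church
numbers is definable in $N$ from $a$, and so is a bijection from that class
onto~$N$.
\end{lemma}

\Remark A model of NF with definable standard numbers was constructed by K\"orner
\cite{korner}, using automorphisms. The definition below is a familiar one in the
model theory of fragments of arithmetic and set theory; compare \cite{el}.

\begin{proof}
Say that $e\in\N$ is an {\em index} of $u$ if $\Val(e,p,u)$, where $p$ is the list
of length $e$ with all entries equal to $a$. Each number is an index of at most one
set. By Lemma~\ref{lem:sat}, every set has a standard index. Since $N$ is infinite,
a Church number $m$ is standard if and only if some set has no index less than $m$.

Order the elements of $N$ by their least indices. This order is definable and has
type $\omega$. Match $u$ with the standard number $m$ when some list of length $m$
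enumerates the predecessors of $u$ without repetition.
\end{proof}

\begin{theorem}\label{thm:pointwise}
Every consistent extension of NF by stratified sentences has a model in which a
formula without parameters defines a bijection from the standard Church numbers
onto the universe. This model is pointwise definable, and so has no automorphism
other than the identity.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:one} and Lemmas~\ref{lem:RB} and~\ref{lem:name}, the theory has
a model generated by one definable element. Apply Lemma~\ref{lem:count}.
\end{proof}

\begin{corollary}
The existence of a nontrivial $\in$-automorphism of the universe is independent of
every consistent extension of NF by stratified sentences.
\end{corollary}

\begin{proof}
The model of Theorem~\ref{thm:pointwise} has none. By \cite{bf}, every model of NF
has a permutation model in which such an automorphism exists as a set.
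\end{proof}

\section{A model with the Church counting axiom}\label{sec:omega}

To make all the Church numbers standard, we replace finite lists by long
well-orderings. For this we need the models of tangled type theory constructed
in \cite{hw}. We use the following properties of them.

\begin{theorem}[Holmes and Wilshaw]\label{thm:hw}
For every limit ordinal $\lambda$ and every regular cardinal $\kappa>\lambda$ there
are sets $\tau_\alpha$ $(\alpha<\lambda)$ and relations
${\in_{\alpha\beta}}\subseteq\tau_\alpha\times\tau_\beta$
$(\alpha<\beta<\lambda)$ such that

(i) along any strictly increasing $\omega$-sequence of indices, these sets and
relations satisfy typed extensionality and comprehension;

(ii) if $\alpha<\beta$, each subset of $\tau_\alpha$ of size less than $\kappa$ is
the $\in_{\alpha\beta}$-extension of an element of $\tau_\beta$.
\end{theorem}

\Remark Property (ii) holds in their model because a subset is represented when it
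has a support, and a union of fewer than $\kappa$ supports is a support.

\begin{lemma}\label{lem:omega}
NF has an $\omega$-model generated by one element.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:hw} with $\lambda=\beth_{\omega_1}$ and $\kappa=\lambda^+$.
This time let $a_n$ have type $n+2$, with $a_n^+=a_{n+1}$. A {\em path} is a strictly
increasing map $s$ from a finite interval of $\Z$ into $\lambda$. It is
{\em suitable} for a formula if its domain contains the types of all the variables,
and contains $n,n+1,n+2$ whenever $a_n$ occurs.

{\em Interpreting the constants}. We shall define well-ordered sets
$W_\alpha\subseteq\tau_\alpha$ of size at most $\lambda$. To evaluate a formula along
a suitable path $s$, let type $n$ range over $\tau_{s(n)}$. Let $a_n$ denote the set
of all initial segments of $W_{s(n)}$, where the segments are represented in
$\tau_{s(n+1)}$ and the set of them in $\tau_{s(n+2)}$. This exists by (ii).

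Define $W_\alpha$ by recursion on $\alpha$. Consider all triples $(\phi(u),n,s)$ such
that $u$ has a type $t\le n$, every constant $a_m$ in $\phi$ has $m<n$, and $s$ is a
path suitable for $\phi$ with $s(n)=\alpha$. The constants of $\phi$ have already been
interpreted along $s$, since $s(m)<\alpha$. If $\phi$ has a solution along $s$, choose
one, say $u$, and put $\iota^{n-t}u$, computed along $s$, into $W_\alpha$. There are at
most $\lambda$ triples. Give $W_\alpha$ any well-ordering.

For $\phi$ and $n$ as above, let $\phi_n(u)$ say that $\phi(u)$ holds and that
$\iota^{n-t}u$ comes first, in the order coded by $a_n$, among the members of
$\bigcup a_n$ of the form $\iota^{n-t}u'$ with $\phi(u')$. By construction,
\begin{equation}\label{eq:wit}
\exists u\,\phi(u)\to\exists!u\,\phi_n(u)
\end{equation}
is true along every suitable path.

{\em Choosing the theory}. We follow Morley and Jensen, as is done for the
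$\omega$-models of \cite{hw}. Paths with a given domain of size $r$ correspond to
$r$-element subsets of $\lambda$. For each sentence, take the least suitable domain
and color these subsets by the truth value of the sentence.

For each formula $\psi(u)$ we use another coloring. Fix a domain suitable for $\psi$,
for $u\in\N$, and for all the formulas $u=\overline m$. There is one, because
$\overline m$ is obtained from $\zero$ by applying $\s$ repeatedly at a single type.
The color is the least $m$ such that $\psi(\overline m)$ is true, or $\infty$ if there
is none.

Enumerate all these colorings as $\chi_0,\chi_1,\dots$. We choose colors $\gamma_k$ so
that, for all $k$ and all $\xi<\omega_1$, there is a subset of $\lambda$ of size at least
$\beth_\xi$ on which each $\chi_i$ with $i<k$ has the constant value $\gamma_i$.
For $k=0$ this is trivial. Suppose it holds for $k$. Given $\xi$, take such a set of
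size at least $\beth_{\xi+\omega}$. By the Erd\H{o}s--Rado theorem it has a subset of
size $\beth_\xi$ homogeneous for $\chi_k$. There are countably many colors, so some
color occurs for unboundedly many $\xi<\omega_1$. Call it $\gamma_k$.

Let $\Sigma$ consist of the sentences whose chosen color is ``true.'' Any finitely many
of the chosen colors are realized together along a single path, taken from an infinite
homogeneous set. So $\Sigma$ is maximal consistent, and it contains TZT and the
sentences (\ref{eq:wit}). Moreover $\theta$ and $\theta^+$ determine the same coloring.
Hence $\Sigma$ is admissible, and Lemma~\ref{lem:model} gives a model $N$ generated by
one element.

{\em All numbers are standard}. Let $\psi$ describe a Church number of $N$. Choose a path
that realizes the chosen color for $\psi(u)$, and along which $\psi$ has a unique solution
and this solution belongs to $\N$. By (ii), the values of the terms $\overline m$ along
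this path form a set. That set contains $\zero$ and is closed under $\s$, so it includes
$\N$. Thus the chosen color is some $m\in\omega$. It follows that the chosen color of the
sentence $\psi(\overline m)$ is ``true,'' since the two colors are realized along a common
path. So $\psi$ describes $\overline m$.
\end{proof}

\begin{theorem}\label{thm:omega}
NF has a pointwise definable $\omega$-model in which a formula without parameters defines
a bijection from the set $\N$ of Church numbers onto the universe. The Church counting
axiom holds in this model, and so does induction on $\N$ for all formulas.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:name} to the model of Lemma~\ref{lem:omega}. The result is an
$\omega$-model by Lemma~\ref{lem:RB}. Then apply Lemma~\ref{lem:count}. The last assertion
is true of every $\omega$-model.
\end{proof}

\Remark The bijection $F$ is of course not a set. By Cantor's argument, neither is
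$\{m\in\N:m\notin F(m)\}$. Beeson observes in \cite[\S1]{beeson} that unstratified
separation on $\N$ would imply the counting axiom. This model shows that the converse
fails, even with full induction.

\section{Generators that can be recognized}

Our last aim is a model of NF that contains a definable copy of the universe of ZFC. We
shall use a proper class of additional generators, all of them Church numbers, and the
model must be able to tell them from its other numbers. This section supplies the
arithmetic needed for that. It is a parametrized form of Gaifman's construction of minimal
types \cite{gaifman}. A related coding of ordered structures in models of arithmetic
occurs in \cite{schmerl}.

Fix an infinite set $O\subseteq\omega$. In this section ``definable'' means definable in
$(\omega,+,\cdot,O)$. Let $[m,s]$ be a primitive recursive pairing bijection with
$[0,0]=0$. The {\em label} of $[m,s]$ is $m$. For $X\subseteq\omega$, let $X^m$ be the set
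of members of $X$ with label $m$. Call $X$ {\em large} if every $X^m$ is infinite.

\begin{lemma}\label{lem:thin}
Let $X$ be large and definable, and let $f:\omega^2\to\omega$ be definable. There is a large
definable $Y\subseteq X$ such that, for all $m$ and $y$, one of the following holds:

(i) $f(y,x)$ has the same value for all but finitely many $x\in Y^m$;

(ii) $f(y,x)$ is unbounded on $Y^m$, and for all but finitely many $x\in Y^m$, if
$f(y,x)\in Y$ then $f(y,x)=x$.

\noindent A definition of $Y$ can be computed from definitions of $X$ and $f$.
\end{lemma}

\begin{proof}
Let $\beta_x$ be the infinite binary sequence that has $1$ at position $[y,z]$ exactly when
$f(y,x)=z$. Define a binary sequence $\gamma_m$ one bit at a time. The next bit is $0$ if,
for infinitely many $x\in X^m$, the sequence $\beta_x$ begins with the bits chosen so far
followed by $0$. Otherwise it is $1$. Each finite initial part of $\gamma_m$ is then an
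initial part of $\beta_x$ for infinitely many $x\in X^m$.

Put $x_{-1}=0$. For $s\ge0$, let $m$ be the label of $s$, and let $x_s$ be the least
$x\in X^m$ such that $x>x_{s-1}$ and, for all $y,z\le x_{s-1}$,
$$x>f(y,z)\qquad\text{and}\qquad\beta_x([y,z])=\gamma_m([y,z]).$$
Then $Y=\{x_s:s\ge0\}$ is large. Both recursions are arithmetical in $X$ and $f$, uniformly.

Fix $m$ and $y$. If $\gamma_m([y,z])=1$ for some $z$, then (i) holds with value $z$.
Otherwise, for all $s$ with label $m$ and $x_{s-1}\ge y$, we have
$$x_{s-1}<f(y,x_s)<x_{s+1}.$$
This gives (ii).
\end{proof}

Enumerate the definable functions $\omega^2\to\omega$ effectively, by letting $f_k(y,x)$ be
the least $z$ satisfying the $k$-th formula in $y,x,z$, or $0$ if there is none. Put
$$X_0=\Bigl\{\Bigl[m,\sum_{y\in O,\ y<s}2^y\Bigr]:m,s\in\omega\Bigr\}.$$
Obtain $X_{k+1}$ by applying Lemma~\ref{lem:thin} to $X_k$ and $f_k$, and then discarding the
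numbers $\le k$. The sets $X_k$ are large and decreasing, and their intersection is empty. Let
$U_m$ consist of the definable sets that contain all but finitely many members of $X_k^m$, for
some $k$.

\begin{lemma}\label{lem:ultra}
Each $U_m$ is a nonprincipal ultrafilter on the definable sets. If $R(\vec y,x)$ is definable,
then $(U_mx)\,R(\vec y,x)$ is a definable relation of $m$ and $\vec y$.
\end{lemma}

\begin{proof}
Clearly $U_m$ is a proper filter containing the cofinite sets. Code $\vec y$ by one number $y$,
and let $f_k$ be the characteristic function of $R$. It is bounded, so by Lemma~\ref{lem:thin}
the truth value of $R(y,x)$ is eventually constant on $X_{k+1}^m$. Thus $U_m$ decides
$\{x:R(y,x)\}$, and the decision is definable from $X_{k+1}$.
\end{proof}

The next lemma uses large numbers to bound quantifiers, in the manner of Paris and Harrington
\cite{ph}.

\begin{lemma}\label{lem:bound}
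From a definition of a relation $R(\vec y)$ one can compute a number $r$ and a primitive
recursive relation $\delta$ such that, for all $\vec y$,
$$R(\vec y)\ \leftrightarrow\ (U_0z_1)\cdots(U_0z_r)\ \delta(\vec y,z_1,\dots,z_r).$$
\end{lemma}

\begin{proof}
Use induction on the defining formula. For an equation take $r=0$. By the choice of $X_0$, we have
$y\in O$ if and only if, for $U_0$-most $z$, bit $y$ of the second coordinate of $z$ is $1$. The
connectives commute with the quantifiers $(U_0z)$, and we can add dummy quantifiers to make two
prefixes agree. Finally,
\begin{align*}
\exists v\,(U_0z_1)\cdots(U_0z_r)\,\delta
&\ \leftrightarrow\ (U_0z_0)\,\exists v<z_0\,(U_0z_1)\cdots(U_0z_r)\,\delta\\
&\ \leftrightarrow\ (U_0z_0)(U_0z_1)\cdots(U_0z_r)\,\exists v<z_0\ \delta,
\end{align*}
since for fixed $z_0$ the bounded quantifier is a finite disjunction.
\end{proof}

Write $\delta_k(y,z_1,\dots,z_{r_k})$ for the relation obtained in this way from $X_k$.

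\begin{definition}
An {\bf index order} is a linearly ordered class $J$ in which some elements $j$ are given a
{\bf kind} $\epsilon\in\{1,2\}$ and an ordered pair of {\bf parents} $j',j''<j$. Parents are required
to have no parents themselves. A finite $F\subseteq J$ is {\bf closed} if it contains the parents of
its members.
\end{definition}

Take a number variable $x_j$ for each $j\in J$. Put $m_j=[\epsilon,[x_{j'},x_{j''}]]$ if $j$ has kind
$\epsilon$ and parents $j',j''$, and put $m_j=0$ if $j$ has no parents. Let $R$ be a definable relation
in finitely many of these variables, and let $j_1<\dots<j_r$ list a closed set containing their indices.
We say that $R$ holds {\em almost always} if
$$(U_{m_{j_1}}x_{j_1})\cdots(U_{m_{j_r}}x_{j_r})\ R.$$
This makes sense by Lemma~\ref{lem:ultra}. It does not depend on the closed set, since the additional
quantifiers from a larger closed set can be deleted, starting with the innermost.

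``Almost always'' commutes with the propositional connectives. Almost always $x_j$ has label $m_j$,
belongs to any given $X_k$, and exceeds any given number. If $i<j$, then almost always $x_i<x_j$.

\begin{lemma}\label{lem:recognize}
Let $f$ be a definable function of the variables indexed by a closed set $F$.

(i) If $j$ has no parents and lies below every member of $F$, and almost always $f<x_j$, then $f$ is
almost always equal to some constant.

(ii) If almost always $f\le x_j$, then $f$ is almost always equal to a definable function of variables
with indices $\le j$.

(iii) If for every $k$ we have $f\in X_k$ almost always, then for some $j$ we have $f=x_j$ almost always.
\end{lemma}

\begin{proof}
In (i) the quantifier for $x_j$ comes first. So there is a number $b$ such that almost always $f<b$, and
then one of the finitely many possible values is taken almost always.

For the other parts, let $i$ be the largest member of $F$. Suppose that, for almost all values of the
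other variables, $f$ is constant on a set in $U_{m_i}$. By Lemma~\ref{lem:ultra} that constant is a
definable function of the other variables. So we can replace $f$ by this function, and $F$ by the closed
set $F-\{i\}$. We call this {\em removing} $i$.

In (ii) we may assume $j\in F$. If $i>j$, then for almost all values of the other variables $f$ is bounded
on a set in $U_{m_i}$, and hence constant on such a set. So we can remove $i$. Repeat until $j$ is the
largest index.

In (iii), remove largest indices as long as possible. The set $F$ does not become empty, because no constant
lies in all the $X_k$. Let $i$ be the largest remaining index. Write $f=f_k(y,x_i)$, where $y$ codes the other
variables. Since $i$ cannot be removed, for almost all values of the other variables the first alternative of
Lemma~\ref{lem:thin} fails at $m_i$ and $y$. By the second alternative, almost always $f\in X_{k+1}$ implies
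$f=x_i$. But almost always $f\in X_{k+1}$.
\end{proof}

\section{A model of NF that encodes the universe of ZFC}

In this section $V$ is the universe of ZFC. Each assertion of definability means that there is a fixed formula
which ZFC proves to work. The words ``standard'' and ``finite'' refer to the $\omega$ of $V$. The proof of
Lemma~\ref{lem:sat} applies to the class model constructed below, because its satisfaction relation for
stratified formulas is definable in $V$.

By \cite{hw}, ZFC proves that NF is consistent. Henkin's construction therefore defines, without parameters, a
model $M$ of NF with domain $\omega$. Define $w$ as in Lemma~\ref{lem:lists}, always choosing the least solution.
Let $O$ be the set of codes of tuples $(\phi,x_1,\dots,x_r)$ with $\phi$ stratified and
$M\models\phi(w(x_1),\dots,w(x_r))$. We use the preceding section with this $O$.

Let $P$ be the class of sets of ordinals, linearly ordered by first difference. Using G\"odel's pairing function,
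read $p\in P$ as a binary relation on ordinals. If it is well-founded, let $\dec(p)$ be the value at $0$ of its
Mostowski collapsing map. Otherwise let $\dec(p)=\emptyset$. By the axiom of choice, $\dec$ maps $P$ onto $V$.

Let $I$ be the linearly ordered class made of the following three disjoint parts, in this order:
\begin{enumerate}
\item the {\em vertices} $p\in P$;
\item the {\em edges}, ordered lexicographically: the triples $(1,p,q)$ with $\dec(p)\in\dec(q)$ and the triples
$(2,p,q)$ with $p=\dec(q)$, where $p,q\in P$;
\item one last element $*$.
\end{enumerate}
Order $J=\Z\times I$ lexicographically, comparing the integers first. Give $(n,(\epsilon,p,q))$ the kind $\epsilon$
and the parents $(n,p),(n,q)$. This is an index order, and $(n,i)\mapsto(n+1,i)$ is an automorphism of it.

Take constants $a_n$ of type $n+3$, and constants $c_{n,i}$ of type $n$ for $i\ne *$. The operation $+$ increases $n$
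by one. Given values of the variables $x_j$, interpret these constants in $M$ by
$$a_n\mapsto w(x_{(n,*)}),\qquad c_{n,i}\mapsto\overline{x_{(n,i)}}.$$
Since $\overline x=w(x)(\zero)$, the truth of a given typed sentence is a relation of the $x_j$ that is definable from
$O$. Let $\Sigma$ be the class of typed sentences that are almost always true.

\begin{lemma}
$\Sigma$ is admissible.
\end{lemma}

\begin{proof}
It is maximal consistent and contains TZT, by the properties of ``almost always.'' The automorphism of $J$ shows that
it is invariant under $+$. Suppose $\exists u\,\phi(u)$ is in $\Sigma$, with $u$ of type $t$. Choose $n\ge t$ such that
$(n,*)$ is above the indices of all the constants in $\phi$. Rewrite each parameter $\overline x$ as $w(x)(\zero)$. Then
Lemma~\ref{lem:lists} shows that $\phi[a_n,n-t]$ almost always has a unique solution.
\end{proof}

Let $N$ be the class model given by Lemma~\ref{lem:model}. Let $a$ be the common value of the $a_n$, and $c_i$ the common
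value of the $c_{n,i}$. In $N$ put
$$\ell_n=\T^{-n}(a(\zero))\qquad(n\in\Z).$$

Let $f$ be a function of finitely many $x_j$, definable from $O$. Say that $f$ {\em represents} $y\in N$ if $y$ has a
description of type $0$ whose solution in $M$ is almost always $\overline f$. Thus the constant $m$ represents $\overline m$,
and $x_{(0,i)}$ represents $c_i$. Also $x_{(n,*)}$ represents $\ell_n$, because the term $\T^{-n}(a_n(\zero))$ has type $0$ and
$\T$ fixes the standard numbers of $M$.

If $f_1,\dots,f_r$ represent $y_1,\dots,y_r$, and $\delta$ is primitive recursive, then the definition of $\Sigma$ gives
\begin{equation}\label{eq:transfer}
N\models\delta(y_1,\dots,y_r)\quad\text{if and only if}\quad
\delta(f_1,\dots,f_r)\text{ almost always.}
\end{equation}
In particular the $\ell_n$ increase with $n$, the $c_i$ increase with $i$, and $\ell_{-1}<c_i<\ell_0$.

Every Church number $y\le\ell_0$ of $N$ is represented. Indeed, the solution in $M$ of a description of $y$ is almost always a
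Church number $\le\overline{x_{(0,*)}}$. So it is almost always standard, and its value is definable from $O$.

\begin{lemma}\label{lem:standard}
The standard Church numbers are definable in $N$ from $a$.
\end{lemma}

\begin{proof}
We show that $y\in\N$ is standard if and only if $y\le\ell_0$ and $\T$ fixes every number $\le y$. Standard numbers have these
properties. Suppose $y\le\ell_0$ is nonstandard. Let it be represented by $f$, with indices in a closed set $F$, and choose $n$ with
$(n,*)$ below $F$. If $y<\ell_n$, then $y$ is standard by (\ref{eq:transfer}) and Lemma~\ref{lem:recognize}(i). So $\ell_n\le y$.
But $\T\ell_n=\ell_{n-1}\ne\ell_n$.
\end{proof}

\begin{lemma}\label{lem:C}
The class $C=\{c_i:i\in I,\ i\ne *\}$ is definable in $N$ from $a$.
\end{lemma}

\begin{proof}
We show that a Church number $y$ belongs to $C$ if and only if
\begin{equation}\label{eq:C}
\ell_{-1}<y<\ell_0\quad\text{and, for all $k\in\omega$,}\quad
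N\models\delta_k(y,\ell_1,\dots,\ell_{r_k}).
\end{equation}
Suppose $\ell_{-1}<y<\ell_0$, and let $f$ represent $y$. By Lemma~\ref{lem:recognize}(ii) we may assume that the indices of $f$ are at
most $(0,*)$. The indices $(1,*),\dots,(r_k,*)$ are larger and have no parents. So by (\ref{eq:transfer}) and Lemma~\ref{lem:bound}, the
$k$-th condition in (\ref{eq:C}) holds if and only if almost always $f\in X_k$.

By Lemma~\ref{lem:recognize}(iii), this is so for every $k$ if and only if $f$ is almost always equal to some $x_j$. The bounds on $y$ force
$(-1,*)<j<(0,*)$. That is, $j=(0,i)$ with $i\ne *$, and $y=c_i$. This proves the equivalence.

The $k$-th condition is a stratified formula in $y$ and copies of $a$, and its code is a computable function of $k$. This function is
represented in the arithmetic of $N$, correctly on standard arguments. By Lemmas~\ref{lem:sat} and~\ref{lem:standard}, we can therefore express
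(\ref{eq:C}) by a single formula.
\end{proof}

By (\ref{eq:transfer}), a vertex generator $c_p$ has label $0$, and $c_{(\epsilon,p,q)}$ has label $[\epsilon,[c_p,c_q]]$. So $N$ defines from
$a$ the class $C_0=\{c_p:p\in P\}$. For $\epsilon=1,2$ it also defines the relation $y\mathrel{E_\epsilon}z$ on $C_0$ saying that some member of
$C$ has label $[\epsilon,[y,z]]$. We have
$$c_p\mathrel{E_1}c_q\ \leftrightarrow\ \dec(p)\in\dec(q),\qquad
c_p\mathrel{E_2}c_q\ \leftrightarrow\ p=\dec(q).$$
Say that $c_p$ {\em names} the set $\dec(p)$. Two elements of $C_0$ name the same set exactly when they have the same $E_1$-predecessors. Let $W$ be
the quotient of $(C_0,E_1)$ by this equivalence relation. Then $W$ is interpreted in $N$ with the parameter $a$, and naming is an isomorphism from
$W$ onto $(V,\in)$.

The elements of $N$ are themselves sets in $V$, so they too have names.

\begin{lemma}\label{lem:names}
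The relation ``$y$ names $u$,'' between elements $y$ and $u$ of $N$, is definable in $N$ from $a$. Hence every relation on $N$ that is definable in
$V$ without parameters is definable in $N$ from $a$.
\end{lemma}

\begin{proof}
By evaluating it in $W$, we can express any formula of set theory about named sets as a formula of $N$ about their names. Write $c_*=a$. We define
three auxiliary relations in $N$.

(a) {\em $y$ names some $m\in\omega$, and $z=\overline m$.} This says that $z$ is standard and there is a list of $z+1$ elements of $C_0$ in which
the first names $\emptyset$, each later one names the von Neumann successor of the set named by the one before, and the last is $y$.

(b) {\em $y$ names some $i\in I$, and $z=c_i$.} If $i$ is a vertex, this says $z\mathrel{E_2}y$. If $i=(\epsilon,p,q)$, use names of $p$ and $q$ to find
$c_p$ and $c_q$. Then $z$ is the unique member of $C$ with label $[\epsilon,[c_p,c_q]]$. If $i=*$, then $z=a$.

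(c) {\em $y$ names a finite sequence $(i_1,\dots,i_r)$ from $I$, and $z$ is the list $(c_{i_1},\dots,c_{i_r})$ of $N$.} Use (a) to match the lengths and
positions, and (b) to match the entries.

Let $\Phi(v,e,\vec\imath\,)$ say that $v$ is the unique solution in $N$ of the stratified formula with code $e$, with parameters
$c_{i_1},\dots,c_{i_r}$. This is a formula of set theory, by the remark after Lemma~\ref{lem:model}. Every $v\in N$ satisfies it for some $e$ and
$\vec\imath$.

Now $y$ names $u$ if and only if there are $y_1,y_2,z_1,z_2$ such that
\begin{itemize}
\item the sets named by $y,y_1,y_2$ satisfy $\Phi$;
\item $(y_1,z_1)$ satisfies (a), and $(y_2,z_2)$ satisfies (c);
\item $\Val(z_1,z_2,u)$.
\end{itemize}
Indeed, by Lemma~\ref{lem:sat} these conditions say that $u$ and the set named by $y$ are the unique solution of the same formula with the same parameters.
All three are expressible in $N$.

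For the last assertion, to decide whether a relation holds of $u_1,\dots,u_r$, take names of these elements and evaluate its definition in $W$.
\end{proof}

\section{An extension of NF is bi-interpretable with ZFC}

Two theories are {\em bi-interpretable} if each has an interpretation in the other, and each proves that a fixed formula defines an isomorphism between its
universe and the structure obtained by composing the interpretations. Equality may be interpreted by a congruence, and we allow no parameters. The theories are
{\em synonymous}, or definitionally equivalent, if the interpretations can be chosen to keep the domain and equality unchanged, with both isomorphisms the identity.

Apply Lemma~\ref{lem:name} to the model $N$ and the element $a$ of the preceding section. We obtain a class model $N'$ of NF, definable in $V$ without parameters.
Whatever is definable in $N$ from $a$ is definable in $N'$ without parameters.

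\begin{definition}
$\NF^*$ is the set of sentences $\theta$ in the language of NF such that ZFC proves that $\theta$ holds in $N'$.
\end{definition}

\begin{theorem}\label{thm:biint}
$\NF^*$ is a recursively axiomatizable extension of NF, and it is bi-interpretable with ZFC.
\end{theorem}

\begin{proof}
The theory is deductively closed and recursively enumerable, so it is recursively axiomatizable. It contains NF, and the definition of $N'$ interprets it in ZFC.

The structure $W$ is defined in $N'$ without parameters, and ZFC proves that naming is an isomorphism from $W$ onto $V$. So for each axiom $\theta$ of ZFC, the
sentence ``$\theta$ holds in $W$'' belongs to $\NF^*$. Thus the definition of $W$ interprets ZFC in $\NF^*$, and we have the first of the two required isomorphisms.

The same isomorphism carries $N'$ as computed in $W$ onto $N'$ itself. By Lemma~\ref{lem:names}, this restriction of it is defined in $N'$ by a fixed formula. ZFC
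proves that in $N'$ this formula defines an isomorphism between the universe and $N'$ as computed in $W$. That statement therefore belongs to $\NF^*$, and it provides
the second isomorphism.
\end{proof}

\begin{theorem}\label{thm:syn}
There is a formula $x\mathrel\varepsilon y$ such that, provably in ZF $+$ $V={\rm HOD}$, the structure $(V,\varepsilon)$ satisfies NF and $\in$ is definable in
$(V,\varepsilon)$ without parameters. Hence ZF $+$ $V={\rm HOD}$ is synonymous with a recursively axiomatizable extension of NF.
\end{theorem}

\begin{proof}
This theory proves the axiom of choice, and it defines a bijection between $V$ and the ordinals. The domain of $N'$ is a proper class, because the $c_i$ are distinct.
So there is a definable bijection $h:V\to N'$. Let $x\mathrel\varepsilon y$ mean $h(x)\in'h(y)$.

The relation $h^{-1}(u)\in h^{-1}(v)$ on $N'$ is definable in $V$. By Lemma~\ref{lem:names} it is defined in $N'$ by a formula $\eta$ without parameters. So $\eta$
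defines $\in$ in $(V,\varepsilon)$.

Take the theory consisting of the sentences that provably hold in $(V,\varepsilon)$. It contains the sentence saying that the definition of $\varepsilon$, with $\eta$
put in place of $\in$, is equivalent to the membership relation. Thus the two translations are provably inverse.
\end{proof}

A theory is {\em tight} if distinct deductively closed extensions of it, in the same language, are never bi-interpretable.

\begin{corollary}
$\NF^*$ is tight. So if ZFC is consistent, NF has a consistent, recursively axiomatizable, tight extension.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:biint} matches the deductively closed extensions of $\NF^*$ one-to-one with those of ZFC, and matching theories are bi-interpretable. Enayat
\cite{enayat} proved that ZF is tight, so ZFC is tight as well.
\end{proof}

\section{Conclusion}

NF proves that the set $B$ has members, and refutes each proposal to name one by a stratified term. So NF has no term model, and no consistent extension of it can supply
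closed stratified terms as witnesses for all its existential theorems. The reason is already present in type theory, and it applies to all symmetric sets.

One constant is enough to overcome the obstruction, and that constant can be defined by an unstratified formula. Any consistent stratified extension of NF is therefore
compatible with every set being definable, and with a definable enumeration of the universe. There is also a model with the Church counting axiom in which the set of Church
numbers enumerates the universe.

With a proper class of generators, the same method gives extensions of NF that are bi-interpretable with ZFC, or synonymous with ZF $+$ $V={\rm HOD}$. Our construction needs
a definable linear order on its generators. We do not know whether ZF or ZFC itself is synonymous with an extension of NF.

\end{document}
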